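\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm,bm}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bO}{{\bf O}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bz}{{\bf z}}
\newcommand{\be}{{\bf e}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cGb}{\overline{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Physical-Constraint-Preserving Methods for General Relativistic Hydrodynamics\\ that Conserve the Killing Charges}
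\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that high-order schemes for general relativistic hydrodynamics can be made physical-constraint-preserving (PCP). His time step tends to zero as the fluid cools, and his schemes do not in general conserve the charges of Killing fields, such as energy and angular momentum. We remove both limitations for the same equations of state. On any spacetime, we turn an explicit finite difference, finite volume or discontinuous Galerkin scheme into a PCP scheme that conserves the rest mass and the momenta of all cyclic coordinates exactly. Its time step does not depend on the fluid, it stays consistent down to zero pressure and vacuum, and it agrees with the original scheme on resolved smooth admissible solutions. We then ask whether all Killing charges can be conserved in arbitrary coordinates. In general they cannot. Leaving aside causal Killing fields of locally constant norm, this is possible if and only if no Killing field has a local minimum of its norm at a point where it is causal. When this condition holds we construct schemes of arbitrary formal order. For a subextremal Kerr black hole they have a fixed stencil and conserve mass, energy and angular momentum in any coordinates with spacelike slices.
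\end{abstract}

\maketitle

\section{Introduction}

Flows around compact objects combine strong gravity with cold gas and near-vacuum regions. A scheme for general relativistic hydrodynamics (GRHD) can then produce a state with negative density, negative pressure or superluminal velocity, from which the computation cannot continue. A scheme that provably avoids such states is called physical-constraint-preserving (PCP).

High-order schemes with such guarantees are usually built from scaling limiters \cite{ZhangShu} or from flux correction \cite{Zalesak,Hu,Guermond,Kuzmin}. Both approaches are available in special relativity \cite{WuTang15,Qin,WuTang17}. Later work has given a linear description of the constraints \cite{GQL}, larger Courant numbers \cite{CDW} and sharper flux limiters \cite{XDW}.

In curved spacetime, positivity of the density was enforced in Ref.~\cite{Radice}, and the first complete result is due to Wu \cite{Wu}. He observed that the admissible set varies from point to point, and he removed this variation by writing the equations in an orthonormal frame (the W-form). His main theorem states that high-order finite volume and discontinuous Galerkin (DG) schemes for the W-form are PCP if
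\begin{equation}\label{eq:WuCFL}
\dt\Big(\sum_\ell a_\ell/\Delta_\ell+\hat\omega_1\lambda_{\rm S}\Big)<\hat\omega_1 .
\end{equation}
Here $a_\ell$ are wave speeds, $\Delta_\ell$ are mesh sizes, $\hat\omega_1$ is a Gauss--Lobatto weight, and $\lambda_{\rm S}$ measures the geometric source term. He also proved a finite difference version. Cao, Peng and Wu \cite{CPW} extended the theory, again in W-form, to the HLL flux and to oscillation-eliminating DG methods. These two papers are the closest to ours.

Two limitations remain; see Sec.~\ref{sec:Wform}. The number $\lambda_{\rm S}$ is unbounded on the admissible set, so \eqref{eq:WuCFL} gives no lower bound on the time step. In addition, the change of frame destroys exact conservation of the Killing charges. Formulations that conserve these charges are standard in black hole accretion codes \cite{PF,HARM}, but we know of no PCP theorem for them. For Newtonian gravity, positivity and conservation of total energy are treated in, for example, Refs.~\cite{WuXing} and \cite{Pan}, respectively.

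The aim of this paper is to obtain the PCP property together with exact conservation, under a time step that depends on the geometry alone. The two requirements compete. In cold matter there is no internal energy to absorb an error, so the kinetic energy gained in a step cannot exceed the potential energy released on the mesh. Our results are as follows.
\begin{enumerate}
\item For Killing fields that are coordinate vector fields, both requirements can be met on every spacetime, at every order and for every fixed Courant number (Theorem~\ref{thm:high}). This covers Kerr in spherical Kerr--Schild coordinates.
\item For general Killing fields and coordinates the same statement is false. A potential well that moves across the mesh rules out every scheme, consistent or not (Theorem~\ref{thm:nogo}).
\item If there are no wells, all Killing charges can be conserved in all coordinates (Theorem~\ref{thm:general}). This gives an exact criterion (Corollary~\ref{cor:iff}), and it covers Kerr in Cartesian coordinates (Corollary~\ref{cor:kerr}).
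\end{enumerate}

Our first-order building block is related to kinetic and Hamiltonian-preserving schemes \cite{PS,JW}, in which a particle keeps its energy when it crosses a jump of the potential. The limiter follows the face-by-face convex limiting of Refs.~\cite{Hu,Guermond,Kuzmin}. We use Wu's description of the admissible set and his Lax--Friedrichs (LxF) splitting throughout.

Sections~\ref{sec:eq} and \ref{sec:adm} present the equations and the admissible set. Section~\ref{sec:first} constructs a first-order scheme, and Sec.~\ref{sec:high} raises its order. Section~\ref{sec:general} treats general Killing fields, and Sec.~\ref{sec:concl} lists what remains open. Proofs are collected in Appendix~\ref{app}.

We use signature $(-,+,+,+)$, set the speed of light to one, and sum over repeated upper and lower indices. The mesh has centers $x_j=j\dx$, $j\in\mathbb Z^3$; cuboid cells reduce to this case by rescaling. All statements are local. They concern cells in a fixed compact subset $\mathcal K$ of a chart, with data given on a neighborhood, and boundary conditions are not discussed. The ratio $\dt/\dx$ is fixed. Constants $C$, $c$ and those in $O(\cdot)$ may depend on $\mathcal K$, the metric and the parameters of the scheme, but never on the fluid state or on $\dx$.

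\section{Governing equations}\label{sec:eq}

A perfect fluid satisfies $\nabla_\mu(\rho u^\mu)=0$ and $\nabla_\mu T^{\mu\nu}=0$, where $T^{\mu\nu}=\rho hu^\mu u^\nu+pg^{\mu\nu}$ and $h=1+e+p/\rho$. We allow the same equations of state (EOS) as Ref.~\cite{Wu}. Thus $e(p,\rho)$ is $C^1$, tends to $0$ as $p\to0$ and to $\infty$ as $p\to\infty$, and
\begin{equation}\label{eq:eos}
h\ge\sqrt{1+p^2/\rho^2}+p/\rho,\qquad h\big(1/\rho-\partial_ph\big)<\partial_\rho h<0 .
\end{equation}
The ideal EOS with adiabatic index $\Gamma\in(1,2]$ is an example.

The spacetime is connected, and its metric is smooth and given. Charts have spacelike slices, with lapse $\alpha$, shift $\beta^i$ and spatial metric $\gamma_{ij}$ of determinant $\gamma$. Let $v^i$ and $W$ be the velocity and Lorentz factor seen by the normal observer, and set
\[
D=\sqrt\gamma\rho W,\quad m_i=\sqrt\gamma\rho hW^2v_i,\quad E=\sqrt\gamma(\rho hW^2-p),\quad \tilde p=\sqrt\gamma p,\quad \cE=\alpha E-\beta^im_i .
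\]
We evolve $\bV=(D,{\bf m},\cE)$, whose last four entries are $\sqrt{-g}\,T^0{}_i$ and $-\sqrt{-g}\,T^0{}_0$. With $\hat v^\ell=\alpha v^\ell-\beta^\ell$, the equations read
\begin{gather}
\partial_t\bV+\partial_\ell\bF^\ell=\bQ,\qquad \bF^\ell=\hat v^\ell\bV+\alpha\tilde p\,(0,\be_\ell,\hat v^\ell),\qquad \bQ=(0,Q_1,Q_2,Q_3,-Q_0),\label{eq:V}\\
Q_\mu=\tfrac12\sqrt{-g}\,T^{\nu\delta}\partial_\mu g_{\nu\delta}
=-E\,\partial_\mu\alpha+m_i\partial_\mu\beta^i+\tfrac\alpha2\big(m^iv^k+\tilde p\gamma^{ik}\big)\partial_\mu\gamma_{ik}.\label{eq:Q}
\end{gather}
A coordinate $x^\mu$ is \emph{cyclic} if the metric does not depend on it. In that case $Q_\mu=0$.

More generally, let $\mathfrak k$ be a linear space of Killing fields, and fix a norm on the finite-dimensional space $\mathcal T=\mathbb R\oplus\mathfrak k$. Each $\Phi=(\sigma,\xi)\in\mathcal T$ defines the charge density
\[
\ip{\Phi}{\bV}=\xi^0\cE-\xi^im_i-\sigma D .
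\]
We identify $\Phi$ with the $\mathbb R^5$-valued function of coefficients in this formula. Killing's equation gives, for every fluid state,
\begin{equation}\label{eq:killing}
\ip{\partial_t\Phi}{\bV}+\ip{\partial_\ell\Phi}{\bF^\ell}+\ip{\Phi}{\bQ}=-\sqrt{-g}\,T^{\mu\nu}\nabla_\mu\xi_\nu=0 .
\end{equation}
Hence $\ip{\Phi}{\bV}$ obeys a conservation law with flux $\ip{\Phi}{\bF^\ell}$.

\section{Admissible state set}\label{sec:adm}

\subsection{Hamiltonian description}

A state is admissible if $\rho$, $p$ and $e$ are positive and the velocity is subluminal. Write $\bz=(D,{\bf m})$ and $|\bz|_\gamma=(D^2+m_im^i)^{1/2}$. The Hamiltonian of a free particle is
\[
\cH(t,x,\bz)=\alpha|\bz|_\gamma-\beta^im_i .
\]
It is convex and positively homogeneous of degree one in $\bz$. By Lemma~1 of Ref.~\cite{Wu}, the admissible set at $(t,x)$ is the open convex cone
\[
\cG(t,x)=\{\bV:\ D>0,\ q>0\},\qquad q=\cE-\cH(t,x,\bz),
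\]
and the primitive variables are uniquely determined on it. They are continuous there, by the proof of that lemma and the implicit function theorem. The function $q$ is concave, homogeneous and Lipschitz in $\bV$, and hence superadditive. It changes by $O(\epsilon|\bV|)$ when $(t,x)$ moves a distance $\epsilon$.

Fix constants $a_\ell>\alpha\sqrt{\gamma^{\ell\ell}}+|\beta^\ell|$ on a neighborhood of $\mathcal K$, and put $a=a_1+a_2+a_3$. These bound the coordinate speeds of light. Lemma~3 of Ref.~\cite{Wu} gives
\begin{equation}\label{eq:split}
a_\ell\bV\pm\bF^\ell(\bV)\in\cG\qquad\text{for all }\bV\in\cG .
\end{equation}

\subsection{The cold limit}

States with $q=0$ and $D\ge0$ describe pressureless matter or vacuum. Let $\cG^\sharp$ be the union of $\cG$ with these states. Pressureless matter has the velocity and source
\[
w^\ell=\partial\cH/\partial m_\ell,\qquad \bQ^0=(0,-\partial_1\cH,-\partial_2\cH,-\partial_3\cH,\partial_t\cH),
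\]
which we set to zero when $\bz=0$. Note that $|w^\ell|\le a_\ell$. We extend the flux and source to all of $\mathbb R^5$ by putting $\bF^\ell=w^\ell\bV$ and $\bQ=\bQ^0$ outside $\cG$.

\begin{lemma}\label{lem:cold}
On $\cG$ we have
\[
|\bF^\ell-w^\ell\bV|+|\bQ-\bQ^0|\le C(\tilde p+q)\le C\sqrt{q|\bV|}.
\]
For the ideal EOS with $\Gamma<2$ we also have $\tilde p\le C_\Gamma q$. The extended $\bF^\ell$ and $\bQ$ are bounded by $C|\bV|$, and are jointly continuous at every $(t,x,\bV)$ with $\bV\in\cG^\sharp(t,x)$.
\end{lemma}

\subsection{Relation to the W-form}\label{sec:Wform}

Wu's variables are $\bW=\Lambda\bV=(D,\bm\Sigma{\bf m},E)$, where $\bm\Sigma^\top\bm\Sigma=(\gamma^{ik})$ is the Cholesky factorization. They satisfy
\begin{equation}\label{eq:W}
\partial_t\bW+\partial_\ell\bH^\ell=\bS,\qquad \bH^\ell=\Lambda\bF^\ell,\qquad \bS=\Lambda\bQ+(\partial_t\Lambda)\bV+(\partial_\ell\Lambda)\bF^\ell .
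\end{equation}
The admissible set becomes the fixed cone $\cG_*=\{D>0,\ q_*>0\}$, where $q_*=q/\alpha$. If $q_*(\bS)<0$, the number $\lambda_{\rm S}$ in \eqref{eq:WuCFL} is the positive root of $q_*(\bW+\bS/\lambda_{\rm S})=0$.

As an example, take a fluid at rest in a periodic metric with $\alpha=\alpha(x^1)$, $\beta=0$ and $\gamma_{ik}=\delta_{ik}$. Then $\bS=(0,-E\alpha',0,0,0)$, so
\[
\lambda_{\rm S}=|\alpha'|\,\frac{1+e}{\sqrt{e(2+e)}} .
\]
The step allowed by \eqref{eq:WuCFL} therefore vanishes like $\sqrt e$. Moreover, one step of the one-dimensional LxF scheme for \eqref{eq:W} changes the total Killing energy $\sum_j\alpha_jE_j$ by
\[
\frac{a_1\dt}{2\dx}\sum_jE_j(\alpha_{j+1}-2\alpha_j+\alpha_{j-1}),
\]
which is not zero in general.

\section{A first-order PCP scheme}\label{sec:first}

Consider a step from $t$ to $t'=t+\tau$ with
\begin{equation}\label{eq:CFL}
\lambda a\le\tfrac14,\qquad \lambda=\tau/\dx .
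\end{equation}
The data are $\bV_j\in\cG(t,x_j)$, with $q_j=q(t,x_j,\bV_j)$. Write $\cH_j=\cH(t',x_j,\cdot)$ and $\cG_j=\cG(t',x_j)$. We seek an update
\begin{equation}\label{eq:update}
\bV_j'=\bV_j-\lambda\sum_\ell\big(\widehat\bF_{j,j+\be_\ell}-\widehat\bF_{j-\be_\ell,j}\big)+\tau\widehat\bQ_j .
\end{equation}

We first move the matter as if it had no pressure. For a cell $j$ and a direction $\ell$, define two one-sided forces and the velocity that results from a force $f$:
\[
f^\pm=\mp\frac{\cH_{j\pm\be_\ell}(\bz_j)-\cH_j(\bz_j)}{\dx},\qquad
\omega(f)=w^\ell\big(t',x_j,\bz_j+4\tau f\,(0,\be_\ell)\big).
\]
Select a force and a transport velocity by the first rule that applies:
\begin{equation}\label{eq:select}
(f_\ell,\hat w_\ell)=
\begin{cases}
(f^+,\omega(f^+)),&\text{if }\omega(f^+)>0,\\
(f^-,\omega(f^-)),&\text{if }\omega(f^-)<0,\\
(\operatorname{minmod}(f^+,f^-),\,0),&\text{otherwise.}
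\end{cases}
\end{equation}
Here minmod returns the argument of smaller modulus if the signs agree, and zero otherwise. The outgoing parts, the cold source and the part that stays in the cell are
\begin{align*}
\bO_j^{\ell,\pm}&=\max(\pm\hat w_\ell,0)\,\big(\bz_j,\ \cH_{j\pm\be_\ell}(\bz_j)+q_j\big),\\
\bQ_j^{\rm c}&=\big(0,f_1,f_2,f_3,\ [\cH_j(\bz_j)-\cH(t,x_j,\bz_j)]/\tau\big),\\
\bR_j&=\bV_j+\tau\bQ_j^{\rm c}-\lambda\sum_\ell\big(\bO_j^{\ell,+}+\bO_j^{\ell,-}\big).
\end{align*}
Each outgoing part carries the energy it needs in the receiving cell, so $\bO_j^{\ell,\pm}\in\cGb_{j\pm\be_\ell}$. The components of $\bQ_j^{\rm c}$ that belong to cyclic coordinates vanish. The next lemma shows that the cell can always supply the outgoing energy.

\begin{lemma}\label{lem:transport}
Let $\phi_j=\lambda\sum_\ell|\hat w_\ell|$, so that $\phi_j\le\frac14$. The first component of $\bR_j$ is $(1-\phi_j)D_j$, and
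\[
q(t',x_j,\bR_j)\ge(1-\phi_j)q_j .
\]
In particular $\bR_j\in\cG_j$. Moreover $\hat w_\ell=w^\ell(t,x_j,\bz_j)+O(\dx)$. Up to errors $O(\dx|\bV_j|)$ whose first component is zero,
\[
\bR_j=(1-\phi_j)\bV_j,\qquad \bO_j^{\ell,\pm}=\max(\pm\hat w_\ell,0)\bV_j,\qquad \bQ_j^{\rm c}=\bQ^0(\bV_j).
\]
\end{lemma}

For the face between $j$ and $k=j+\be_\ell$, define the cold and LxF fluxes
\[
\bF^{\rm c}_{jk}=\bO_j^{\ell,+}-\bO_k^{\ell,-},\qquad
\bF^{\tt LF}_{jk}=\tfrac12\big[\bF^\ell(\bV_j)+\bF^\ell(\bV_k)-a_\ell(\bV_k-\bV_j)\big].
\]
The permitted fluxes and sources form the closed convex sets
\begin{align*}
\cC_{jk}&=\big\{\bX:\ \tfrac32a_\ell\bR_j+\bO_j^{\ell,+}-\bX\in\cGb_j,\quad \tfrac32a_\ell\bR_k+\bO_k^{\ell,-}+\bX\in\cGb_k\big\},\\
\cC_j&=\big\{\bX:\ \tfrac18\bR_j+\tau(\bX-\bQ_j^{\rm c})\in\cGb_j\big\}.
\end{align*}

\begin{theorem}\label{thm:first}
Assume \eqref{eq:CFL}.
\begin{enumerate}
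\item[(i)] If $\widehat\bF_{jk}\in\cC_{jk}$ on every face and $\widehat\bQ_j\in\cC_j$ in every cell, then \eqref{eq:update} gives $\bV_j'\in\cG_j$.
\item[(ii)] We always have $\bF^{\rm c}_{jk}\in\cC_{jk}$ and $\bQ^{\rm c}_j\in\cC_j$.
\item[(iii)] If $\min(q_j,q_k)\ge C\dx(|\bV_j|+|\bV_k|)$, then $\bF^{\tt LF}_{jk}\in\cC_{jk}$ and $\bQ(\bV_j)\in\cC_j$, however large the jump between the two cells.
\end{enumerate}
\end{theorem}

Let $\cC$ be one of these sets, let ${\bf A}\in\cC$, and let ${\bf B}$ be a target value. We define the limiter $\mathcal L({\bf A},{\bf B})$ in two steps. First clip the first component of ${\bf B}$ to the interval allowed by the density constraints in $\cC$, obtaining ${\bf B}'$. Then take the point of $[{\bf A},{\bf B}']\cap\cC$ nearest to ${\bf B}'$. This requires only the solution of quadratic equations. For sources the first components vanish, so nothing is clipped.

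The first-order scheme is \eqref{eq:update} with $\widehat\bF=\mathcal L(\bF^{\rm c},\bF^{\tt LF})$ and $\widehat\bQ_j=\mathcal L(\bQ_j^{\rm c},\bQ(\bV_j))$. By Theorem~\ref{thm:first} it is PCP, and it reduces to the LxF scheme for \eqref{eq:V} away from cold or nearly empty cells.

\section{High-order PCP schemes}\label{sec:high}

\subsection{Method}

We start from a target scheme whose complete time step has the form
\begin{equation}\label{eq:target}
\bV_j^{n+1}=\bV_j^n-\frac{\dt}{\dx}\sum_\ell\big(\bF^{\tt hi}_{j,j+\be_\ell}-\bF^{\tt hi}_{j-\be_\ell,j}\big)+\dt\,\bQ^{\tt hi}_j .
\end{equation}
We require two properties.
\begin{itemize}
\item[(T1)] The fluxes and source depend on the data $\bV^n$ in a fixed stencil and are bounded by $C\max|\bV^n|$ over that stencil. The first component of the source vanishes, as do the components that belong to cyclic coordinates.
\item[(T2)] If $\dx\to0$, $(t_n,x_j)\to y$ and the stencil data tend to a state $\bV\in\cG^\sharp(y)$, then the fluxes and source tend to $\bF^\ell(y,\bV)$ and $\bQ(y,\bV)$.
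\end{itemize}

An example of any order $\tt K\ge2$ is a linear conservative finite difference formula combined with an explicit Runge--Kutta method. With weights $b_s$, stage times $t_s$ and stage values $\bV^{(s)}$, it reads
\begin{equation}\label{eq:FD}
\bF^{\tt hi}_{j,j+\be_\ell}=\sum_{s,\iota}b_s\Big[c_\iota\bF^\ell\big(\bV^{(s)}_{j+\iota\be_\ell}\big)+d_\iota a_\ell\bV^{(s)}_{j+\iota\be_\ell}\Big],\qquad \bQ^{\tt hi}_j=\sum_sb_s\bQ\big(\bV_j^{(s)}\big).
\end{equation}
Its coefficients satisfy
\begin{equation}\label{eq:order2}
\sum c_\iota=\sum b_s=1,\qquad \sum(\iota-\tfrac12)c_\iota=\sum d_\iota=\sum\iota d_\iota=0,\qquad \sum b_st_s=t_n+\tfrac12\dt .
\end{equation}
The stage values need not be admissible, because $\bF^\ell$ and $\bQ$ have been extended. Properties (T1) and (T2) follow from Lemma~\ref{lem:cold}. Finite volume schemes fit in the same way, with $\bV_j$ a cell average. So do tensor-product DG schemes, with $\bV_j$ the averages over uniform subcells \cite{Vilar}.

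Choose an integer $M\ge4a\dt/\dx$ and put $\tau=\dt/M$, so that \eqref{eq:CFL} holds. One step of the limited scheme is as follows.

\medskip\noindent{\bf Step 1.} Compute $\bF^{\tt hi}$, $\bQ^{\tt hi}$ and $\bF^{\tt LF}$ from $\bV^n$, and keep them fixed.

\medskip\noindent{\bf Step 2.} Perform $M$ substeps \eqref{eq:update}. In each, form $\bF^{\rm c}$, $\bQ^{\rm c}$, $\cC_{jk}$ and $\cC_j$ from the current states, and use
\[
\widehat\bF=\mathcal L\big(\mathcal L(\bF^{\rm c},\bF^{\tt LF}),\bF^{\tt hi}\big),\qquad \widehat\bQ=\mathcal L(\bQ^{\rm c},\bQ^{\tt hi}).
\]

\medskip\noindent The result has the form \eqref{eq:target}. Its \emph{effective} fluxes and source are the averages of $\widehat\bF$ and $\widehat\bQ$ over the substeps.

\subsection{Provable PCP property and conservation}

\begin{theorem}\label{thm:high}
Let the target scheme satisfy (T1) and (T2), and let $\dt/\dx$ be any fixed positive number. The limited scheme has the following properties.
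\begin{enumerate}
\item[(i)] If $\bV_j^0\in\cG(0,x_j)$ for all $j$, then $\bV_j^n\in\cG(t_n,x_j)$ for all $j$ and $n$.
\item[(ii)] The effective fluxes and source satisfy (T1) and (T2). In particular $D$ is updated in conservation form. So is $\cE$ if $t$ is cyclic, and so is $m_\ell$ if $x^\ell$ is cyclic.
\item[(iii)] There are $C$ and $\epsilon_0>0$ with the following property. Let $\bV\in\cG^\sharp(y)$ and $\dx+|y-(t_n,x_j)|\le\epsilon\le\epsilon_0$. Suppose that, within $M$ layers of cell $j$, the data, target fluxes and target sources differ from $\bV$, $\bF^\ell(y,\bV)$ and $\bQ(y,\bV)$ by at most $\epsilon|\bV|$. Then the effective fluxes and source of cell $j$ differ from $\bF^\ell(y,\bV)$ and $\bQ(y,\bV)$ by at most $C\sqrt\epsilon\,|\bV|$. For the ideal EOS with $\Gamma<2$ the bound is $C_\Gamma\epsilon|\bV|$. If $\min(D,q)\ge C\epsilon|\bV|$, they equal the target values.
\end{enumerate}
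\end{theorem}

Part (iii) is uniform in the density, the temperature and the Lorentz factor. It shows that admissibility is not obtained by halting the flow in difficult cells.

We say that a scheme has the \emph{Lax--Wendroff property} \cite{LW} if the following holds. Whenever its solutions are uniformly bounded and converge almost everywhere as $\dx\to0$, and the limit takes values in $\cG^\sharp$, that limit solves \eqref{eq:V} in the sense of distributions.

\begin{corollary}\label{cor:high}
The limited scheme has the Lax--Wendroff property. On a periodic domain it has two further properties.
\begin{enumerate}
\item[(a)] Suppose the target solutions converge uniformly on $[0,T]$ to a continuous solution with values in $\cG$. Then for small $\dx$ the limited and target solutions are identical. Every error estimate for the target scheme therefore carries over.
\item[(b)] If $\partial_t$ is a timelike Killing field, then $\sum_j|\bV_j^n|\le C\sum_j|\bV_j^0|$, with $C$ independent of $n$.
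\end{enumerate}
\end{corollary}

\subsection{Remarks}

Admissibility places no restriction on the time step, which can be chosen by the linear stability of the target scheme. The substeps use only $\cH$, so they need neither the EOS nor the recovery of primitive variables. The Runge--Kutta method need not be strong stability preserving. Part (i) of Theorem~\ref{thm:high} does not require a fine mesh.

\section{General Killing fields}\label{sec:general}

We now drop the assumption that the coordinates are adapted to the symmetries. Write $\Phi_j^n=\Phi(t_n,x_j)$.

\begin{definition}
A one-step scheme is \emph{$\mathfrak k$-conservative with range $r$} if, for every $\Phi\in\mathcal T$,
\[
\ip{\Phi_j^{n+1}}{\bV_j^{n+1}}=\ip{\Phi_j^n}{\bV_j^n}-\sum_k\mathcal J_{jk}.
\]
Here $\mathcal J_{jk}=-\mathcal J_{kj}$, and $\mathcal J_{jk}=0$ if $|x_j-x_k|>r$. In addition, on a fixed mesh, $\mathcal J_{jk}$ must tend to zero when the data within distance $r$ of $x_j$ tend to zero.
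\end{definition}

\begin{definition}
Let $\xi\in\mathfrak k$ be nonzero and causal at a point $y$, and put $N^2=-g(\xi,\xi)$. The point $y$ is a \emph{well} of $\xi$ if $N^2$ has a local minimum there. It is a \emph{weak well} if, at $y$, $dN^2=0$ and the Hessian of $N^2$ is positive semidefinite.
\end{definition}

These notions do not depend on coordinates, and every well is a weak well. The center of a static star, where the lapse is smallest, is a well of the static Killing field.

\subsection{An obstruction}

\begin{theorem}\label{thm:nogo}
Let $y$ be a well of $\xi\in\mathfrak k$, and assume that near $y$ the function $N^2$ is not constant on any open set. Take a chart with origin $y$, and pass to the coordinates $x-\bm bt$. There is $r_0>0$ such that the following holds for all small $\bm b\in\mathbb R^3$ outside a meager set, and for all rational $\dx,\dt\in(0,r_0)$. No scheme for the step from $0$ to $\dt$ is both PCP and $\mathfrak k$-conservative with range $r\le r_0$.

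If the minimum is strict within the slice and $\xi(y)$ is not parallel to $\partial_t$, the same conclusion holds with $\bm b=0$ for all small $\dx$ and $\dt$ with $0<a\dt<\dx$.
\end{theorem}

The reason is that cold matter at the bottom of the well has the least possible energy for its mass. Once the well has moved off the mesh points, no admissible state has so little energy. Thus the energy of a fluid in a static star can be conserved in static coordinates, by Theorem~\ref{thm:high}, but not for all data in moving coordinates.

\subsection{Method}\label{sec:method2}

Suppose now that there are no wells. We work with the W-form, replacing $\Phi$ by $\Lambda^{-\top}\Phi$ so that $\ip{\Phi}{\bW}$ is the same charge density as before. Relations \eqref{eq:killing} and \eqref{eq:split} then hold for $\bW$, $\bH^\ell$ and $\bS$. In this section $\lambda=\dt/\dx$, and we assume $\lambda a\le\frac14$.

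The idea is to repair small errors in the charges by spreading matter over nearby cells. A \emph{rearrangement} of $\bW\in\cGb_*$ at $(t,x_j)$ with range $r$ is a family $\bX_k\in\cGb_*$ indexed by the cells with $|x_k-x_j|\le r$. Its \emph{charge change} and \emph{cost} are
\begin{gather*}
\Phi\mapsto\sum_k\ip{\Phi(t,x_k)}{\bX_k}-\ip{\Phi(t,x_j)}{\bW},\\
\Big|\sum_k\bX_k-\bW\Big|+\sum_i\Big|\sum_k(x_k^i-x_j^i)\bX_k\Big|+\sum_k|x_k-x_j|^2|\bX_k| .
\end{gather*}
By Taylor's theorem, a rearrangement changes the pairing with any $C^2$ test function by at most a constant times its cost.

\begin{lemma}\label{lem:rearr}
Assume that there are no wells, and fix $A>0$ and a small $r>0$. Then for small $\dx$ the following holds at every mesh point in $\mathcal K$. Let $\bW\in\cGb_*$, and let $\kappa$ be a linear functional on $\mathcal T$ with
\[
\kappa(1,0)=0,\qquad \|\kappa\|\le A\dx^2|\bW| .
\]
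Then $\kappa$ is the charge change of a rearrangement of $\bW$ with range $r$ and cost at most $C\dx^2|\bW|$. If there are no weak wells, the range can be taken to be $C\dx$. The constants may depend on $A$, and in the first case on $r$.
\end{lemma}

One step of the scheme is as follows. We write $\bW_j=\bW_j^n$ and $\bY_j^{\ell,\pm}=\frac12\big(a_\ell\bW_j\pm\bH^\ell(\bW_j)\big)\in\cG_*$.

\medskip\noindent{\bf Step 1.} Apply \eqref{eq:FD}, of order $\tt K\ge2$, to the W-form. This gives $\bH^{\tt hi}$ and $\bS^{\tt hi}$. Define the charge flux $J^{\tt hi}(\Phi)$ by pairing each term of the flux sum with $\Phi(t_s,x_{j+\iota\be_\ell})$. For $k=j+\be_\ell$, put
\[
\bH^{\tt LF}_{jk}=\bY_j^{\ell,+}-\bY_k^{\ell,-},\qquad J^{\tt LF}_{jk}(\Phi)=\ip{\Phi_k^{n+1}}{\bY_j^{\ell,+}}-\ip{\Phi_j^{n+1}}{\bY_k^{\ell,-}} .
\]

\medskip\noindent{\bf Step 2.} Let $\mu_j=\min(D_j,q_*(\bW_j))$ and
\[
\epsilon_j=\dx|\bW_j|+\max_{k,s}\Big(|\bW_k^{(s)}-\bW_j|+\sum_\ell|\bH^\ell(\bW_k^{(s)})-\bH^\ell(\bW_j)|+|\bS(\bW_k^{(s)})-\bS(\bW_j)|\Big).
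\]
The maximum is over all stages, including $\bW^n$, and over all cells that enter either kind of flux on the faces of $j$. Call $j$ \emph{quiet} if $\epsilon_j\le c_0\mu_j$, where $c_0$ is a small constant fixed in the proof. Set $\chi=1$ on a face between two quiet cells, and $\chi=0$ on all other faces.

\medskip\noindent{\bf Step 3.} Let $(\widehat\bH,\widehat J)$ be the high-order pair where $\chi=1$ and the LxF pair where $\chi=0$. In a quiet cell put $\widehat\bS_j=\bS_j^{\tt hi}$. In any other cell put $\widehat\bS_j=\bS(\bW_j)+(0,0,0,0,\eta_j)$, with the least $\eta_j\ge0$ for which $\frac18\bW_j+\dt\,\widehat\bS_j\in\cGb_*$. Let $\delta_\ell$ denote the difference between the two faces of cell $j$ in direction $\ell$. Compute the provisional state and its charge defect:
\begin{align*}
\bW_j^*&=\bW_j-\lambda\sum_\ell\delta_\ell\widehat\bH+\dt\,\widehat\bS_j,\\
\kappa_j(\Phi)&=\ip{\Phi_j^n}{\bW_j}-\lambda\sum_\ell\delta_\ell\widehat J(\Phi)-\ip{\Phi_j^{n+1}}{\bW_j^*}.
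\end{align*}

\medskip\noindent{\bf Step 4.} If $j$ is not quiet, remove $\frac18\bW_j$ from $\bW_j^*$. Add back a rearrangement of it, at time $t_{n+1}$, that has the range given by Lemma~\ref{lem:rearr}, charge change $\kappa_j$ and least cost. Finding it is a finite-dimensional convex problem.

\medskip\noindent{\bf Step 5.} If $j$ is quiet, define, for $i=1,2,3$,
\begin{align*}
\bZ_j^{\ell i}&=\tfrac12a_\ell\delta^{\ell i}\bW_j-\tfrac\lambda2\big[\bH^i(\bY_j^{\ell,+})-\bH^i(\bY_j^{\ell,-})\big],\\
\bZ_j^{\ell0}&=-\tfrac\lambda2\big[\bS(\bY_j^{\ell,+})-\bS(\bY_j^{\ell,-})\big].
\end{align*}
For $\nu=0,\dots,3$, put ${\bf G}_j^\nu=\sum_\ell(\delta_\ell\chi)\bZ_j^{\ell\nu}+{\bf B}_j^\nu$. Here ${\bf B}_j$ is the solution of least norm of the linear system
\begin{equation}\label{eq:lin}
\dt\,\ip{\Phi_j^{n+1}}{{\bf G}_j^0}+\lambda\sum_i\ip{\Phi_{j+\be_i}^{n+1}-\Phi_j^{n+1}}{{\bf G}_j^i}=\kappa_j(\Phi)\qquad\text{for all }\Phi\in\mathcal T .
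\end{equation}
Add $\dt\,{\bf G}_j^0-\lambda\sum_i{\bf G}_j^i$ to cell $j$, and add $\lambda{\bf G}_j^i$ to each cell $j+\be_i$.

\medskip\noindent The states obtained after all these corrections are $\bW_j^{n+1}$.

\subsection{Provable PCP property and conservation}

\begin{theorem}\label{thm:general}
Assume that $\mathfrak k$ has no wells. Fix any chart, any $r>0$, any $\tt K\ge2$, and any ratio $\dt/\dx\le1/(4a)$. There are $c_0>0$ and $\dx_0>0$, independent of the fluid, such that the following hold for $\dx\le\dx_0$.
\begin{enumerate}
\item[(i)] The scheme of Sec.~\ref{sec:method2} is well defined, PCP and $\mathfrak k$-conservative with range $r$.
\item[(ii)] It has the Lax--Wendroff property.
\item[(iii)] If the EOS is smooth, its one-step error on any smooth solution with values in $\cG$ is $O(\dx^{\tt K})$, with a constant depending on that solution. It thus has formal order ${\tt K}-1$.
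\end{enumerate}
If $\mathfrak k$ has no weak wells, the range can be taken to be $C\dx$, so the stencil contains a fixed number of cells.
\end{theorem}

Theorems~\ref{thm:nogo} and \ref{thm:general} together give the following criterion.

\begin{corollary}\label{cor:iff}
Suppose that no nonzero field in $\mathfrak k$ is causal with constant norm on an open set. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The space $\mathfrak k$ has no wells.
\item[(b)] For every chart, compact set $\mathcal K$, range $r>0$ and ratio $\dt/\dx\le1/(4a)$, a PCP and $\mathfrak k$-conservative scheme with range $r$ exists on all sufficiently fine meshes.
\item[(c)] Statement (b) holds with schemes that have the Lax--Wendroff property and, for a smooth EOS, any prescribed formal order.
\end{enumerate}
\end{corollary}

In vacuum, a relativistic form of Earnshaw's theorem works against the existence of wells. For black holes it gives the following.

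\begin{corollary}\label{cor:kerr}
Consider the Kerr spacetime with mass $\mathsf M$ and spin $|\mathsf a|<\mathsf M$, extended across the future horizon. In the region where the radial coordinate satisfies $\mathsf r>|\mathsf a|$, no Killing field has a weak well. Hence, in every chart there, Theorem~\ref{thm:general} gives PCP schemes of arbitrary formal order with a fixed stencil that conserve mass, energy and angular momentum. For $\mathsf a=0$ they conserve all three components of the angular momentum.
\end{corollary}

\section{Conclusions}\label{sec:concl}

The source-dependent restriction in \eqref{eq:WuCFL} and the loss of the Killing charges can be removed together. In adapted coordinates this needs no assumption on the spacetime and only an explicit limiter. In general coordinates it is impossible when a potential well crosses the mesh, and it is possible when there are no wells.

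Several questions are not settled here. Corollary~\ref{cor:iff} leaves out causal Killing fields of locally constant norm, such as the time translation of Minkowski space in general moving coordinates. For spacetimes with weak wells but no wells, we obtain an arbitrarily small range but not a fixed stencil. The order in Theorem~\ref{thm:general} refers to the truncation error, as in Ref.~\cite{Wu}, and high order is not claimed at zero pressure. We prove no entropy inequality and report no computations.

\appendix

\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:cold}}

\begin{proof}
The definitions give
\[
E^2-|\bz|_\gamma^2=\gamma W^2\big[(\rho h-p)^2-\rho^2-p^2\big]+\tilde p^2 .
\]
The bracket is nonnegative by \eqref{eq:eos}. Since $q=\alpha(E-|\bz|_\gamma)$, we obtain $\tilde p^2\le2Eq/\alpha$. On $\cG$ the quantities $E$ and $|\bV|$ are comparable and $q\le C|\bV|$, so $\tilde p+q\le C\sqrt{q|\bV|}$.

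For the ideal EOS, the inequality $h^2-1\ge h(h-1)$ shows that the bracket is at least $\frac{2-\Gamma}{\Gamma-1}p\rho h$. Hence $2Eq/\alpha\ge\frac{2-\Gamma}{\Gamma-1}\tilde pE$, which gives $\tilde p\le C_\Gamma q$ if $\Gamma<2$.

Next, $v^i=m^i/(E+\tilde p)$ differs from $m^i/|\bz|_\gamma$ by $O\big((\tilde p+q)/E\big)$. Replacing $(E,\tilde p,v^i)$ by $(|\bz|_\gamma,0,m^i/|\bz|_\gamma)$ turns $\hat v^\ell$ into $w^\ell$, and turns \eqref{eq:Q} into $-\partial_\mu\cH$. This proves the first estimate, and the bound by $C|\bV|$ follows.

Continuity holds on the open set $\cG$. At a state with $q=0$ and $\bz\ne0$ it follows from the first estimate, because $w^\ell$ and $\bQ^0$ are smooth there. At $\bV=0$ it follows from the bound by $C|\bV|$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:transport}}

\begin{proof}
Write $\bz=\bz_j$ and $\phi=\phi_j$. Since $\cH_j$ is convex, $\omega$ is nondecreasing. We claim that
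\begin{equation}\label{eq:work}
f_\ell\,\omega(f_\ell)\le f_\ell\hat w_\ell .
\end{equation}
In the first two cases of \eqref{eq:select} this is an equality. In the third case $\omega(f^+)\le0\le\omega(f^-)$. If $f_\ell>0$, then $f_\ell\le f^+$, so $\omega(f_\ell)\le0$. If $f_\ell<0$, then $f_\ell\ge f^-$, so $\omega(f_\ell)\ge0$. This proves \eqref{eq:work}.

In all three cases,
\[
\lambda\sum_\pm\max(\pm\hat w_\ell,0)\big[\cH_{j\pm\be_\ell}(\bz)-\cH_j(\bz)\big]=-\tau f_\ell\hat w_\ell .
\]
Therefore $\bR_j=(\bz',\cE')$ with
\[
\bz'=(1-\phi)\bz+\tau\sum_\ell f_\ell\,(0,\be_\ell),\qquad \cE'=(1-\phi)\big(\cH_j(\bz)+q_j\big)+\tau\sum_\ell f_\ell\hat w_\ell .
\]
We use first the sublinearity of $\cH_j$, and then its convexity along each direction $(0,\be_\ell)$:
\begin{align*}
\cH_j(\bz')&\le(\tfrac14-\phi)\cH_j(\bz)+\tfrac14\sum_\ell\cH_j\big(\bz+4\tau f_\ell(0,\be_\ell)\big)\\
&\le(1-\phi)\cH_j(\bz)+\tau\sum_\ell f_\ell\,\omega(f_\ell).
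\end{align*}
With \eqref{eq:work} this gives $\cE'-\cH_j(\bz')\ge(1-\phi)q_j$.

By homogeneity, the first two derivatives of $\cH$ in $(t,x)$ are $O(|\bz|)$. Hence $f^\pm=-\partial_\ell\cH+O(\dx|\bz|)$. The same holds for $f_\ell$, which lies between $f^+$ and $f^-$. The function $w^\ell$ is homogeneous of degree zero and smooth for $\bz\ne0$, so $\omega(f^\pm)=w^\ell(t,x_j,\bz)+O(\dx)$. The same holds for $\hat w_\ell$, which lies between $\omega(f^+)$ and $\omega(f^-)$. The remaining expansions follow from the definitions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:first}}

\begin{proof}
The update \eqref{eq:update} can be written as
\begin{align*}
\bV_j'={}&\big(\tfrac78-3\lambda a\big)\bR_j+\big[\tfrac18\bR_j+\tau(\widehat\bQ_j-\bQ_j^{\rm c})\big]\\
&+\lambda\sum_\ell\big[\tfrac32a_\ell\bR_j+\bO_j^{\ell,+}-\widehat\bF_{j,j+\be_\ell}\big]
+\lambda\sum_\ell\big[\tfrac32a_\ell\bR_j+\bO_j^{\ell,-}+\widehat\bF_{j-\be_\ell,j}\big].
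\end{align*}
Every bracket lies in $\cGb_j$. The first coefficient is at least $\frac18$, and $\bR_j\in\cG_j$. This proves (i).

For $\bX=\bF^{\rm c}_{jk}$, the two vectors in the definition of $\cC_{jk}$ are $\frac32a_\ell\bR_j+\bO_k^{\ell,-}\in\cGb_j$ and $\frac32a_\ell\bR_k+\bO_j^{\ell,+}\in\cGb_k$. Clearly $\bQ_j^{\rm c}\in\cC_j$. This proves (ii).

By Lemma~\ref{lem:transport},
\begin{equation}\label{eq:theta}
\tfrac32a_\ell\bR_j+\bO_j^{\ell,\pm}=(a_\ell+\vartheta)\bV_j+O(\dx|\bV_j|),\qquad a_\ell/8\le\vartheta\le C,
\end{equation}
where the error has zero first component. For $\bX=\bF^{\tt LF}_{jk}$, the first vector in the definition of $\cC_{jk}$ is therefore
\[
\vartheta\bV_j+\tfrac12\big(a_\ell\bV_j-\bF^\ell(\bV_j)\big)+\tfrac12\big(a_\ell\bV_k-\bF^\ell(\bV_k)\big)+O(\dx|\bV_j|).
\]
By \eqref{eq:split} its first component is positive. By \eqref{eq:split} and superadditivity, its value of $q$ at $(t',x_j)$ is at least $a_\ell q_j/8-C\dx(|\bV_j|+|\bV_k|)$. The second vector is treated in the same way. For $\bX=\bQ(\bV_j)$, the vector in the definition of $\cC_j$ has positive first component and $q\ge\frac3{32}q_j-C\tau|\bV_j|$. This proves (iii).
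\end{proof}

\subsection{Proof of Theorem \ref{thm:high} and Corollary \ref{cor:high}}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Part (i) follows by applying Theorem~\ref{thm:first} to each substep.

Each component of $\mathcal L({\bf A},{\bf B})$ lies between the corresponding components of ${\bf A}$ and ${\bf B}$. Induction over the substeps gives the bound in (T1). A source component that vanishes in both $\bQ^{\rm c}$ and $\bQ^{\tt hi}$ vanishes in $\widehat\bQ$. Thus (T1) holds. Property (T2) follows from (iii) when $\bV\ne0$, and from (T1) when $\bV=0$.

It remains to prove (iii). All estimates below are relative to $|\bV|$, so we write them as if $|\bV|=1$. We argue by induction over the substeps, losing one layer of cells in each. Let $A$ be a large constant.

\emph{Case 1: $q(y,\bV)\ge A\epsilon$.} Then $\bV\in\cG$. Suppose the current states are $\bV+O(\epsilon)$. By \eqref{eq:theta}, for $\bX=\bF^{\tt hi}$ the two vectors in the definition of $\cC_{jk}$ have the form
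\[
\vartheta\bV+\big(a_\ell\bV\mp\bF^\ell(y,\bV)\big)+O(\epsilon),\qquad\vartheta\ge a_\ell/8 .
\]
By \eqref{eq:split}, their first components are at least $a_\ell D/8-C\epsilon$. Clipping therefore changes $\bF^{\tt hi}$ by $O(\epsilon)$, and leaves it unchanged if $D\ge A\epsilon$. After clipping, both vectors have $q\ge a_\ell A\epsilon/8-C\epsilon\ge0$. So the limiter returns the clipped target.

Since $\tau(\bQ^{\tt hi}-\bQ^{\rm c})=O(\epsilon)$, the source $\bQ^{\tt hi}$ is accepted as well. The next states are again $\bV+O(\epsilon)$. The constants in these $M$ steps do not depend on $A$, so $A$ can be chosen large enough for all of them. This proves (iii) in this case, including its last assertion.

\emph{Case 2: $q(y,\bV)<A\epsilon$.} For small $\epsilon_0$ we have $|\bz|\ge c$, so $w^\ell$ and $\bQ^0$ are Lipschitz near $\bV$. Put $\delta=\sqrt\epsilon$, or $\delta=\epsilon$ for the ideal EOS with $\Gamma<2$. The data at time $t_n$ have $q=O(\epsilon)$. By Lemma~\ref{lem:cold}, the vectors $\bF^\ell(y,\bV)$, $\bF^{\tt LF}$ and $\bF^{\tt hi}$ all equal $w^\ell\bV+O(\delta)$. Likewise $\bQ(y,\bV)$ and $\bQ^{\tt hi}$ equal $\bQ^0(\bV)+O(\delta)$.

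If the current states are $\bV+O(\delta)$, Lemma~\ref{lem:transport} gives the same expansions for $\bF^{\rm c}$ and $\bQ^{\rm c}$. The limited values lie componentwise between these, so they have the same expansions too. The next states are again $\bV+O(\delta)$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:high}]
Bounded almost everywhere convergence implies convergence in $L^1_{\rm loc}$. Translates of the numerical solution by a fixed number of cells converge to the same limit. Along a subsequence, all stencil values therefore converge almost everywhere. By (T1), (T2) and dominated convergence, the effective fluxes and source converge in $L^1_{\rm loc}$ to $\bF^\ell(\bV)$ and $\bQ(\bV)$. Summation by parts against a test function gives the Lax--Wendroff property.

In (a), compactness gives $\min(D,q)\ge c|\bV|$ on the limit solution. By compactness and (T2), the target solutions satisfy the hypothesis of Theorem~\ref{thm:high}(iii) with one value of $\epsilon$ that tends to zero with $\dx$. Induction on $n$ shows that the limiter never changes them.

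In (b), $\alpha^2>\beta_i\beta^i$, so $\cE\ge\big(\alpha-\sqrt{\beta_i\beta^i}\,\big)E\ge c|\bV|$ on $\cG$. The sum $\sum_j\cE_j^n$ does not depend on $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nogo}}

Let $P$ be the vector with covariant components $(-\cE,{\bf m})$, and put $|P|=\sqrt{-g(P,P)}$. A state lies in $\cGb$ exactly when $P$ is future causal or zero and $|P|\ge D\ge0$. It lies in $\cG$ when these inequalities are strict. If $\xi$ is future causal, the reverse Cauchy--Schwarz inequality gives, on $\cGb$,
\begin{equation}\label{eq:rcs}
\ip{\Phi}{\bV}=-g(\xi,P)-\sigma D\ge N|P|-\sigma D\ge(N-\sigma)D .
\end{equation}

\begin{proof}
We may assume that $\xi(y)$ is future directed. Put $\sigma=N(y)$. Near $y$, the field $\xi$ is future causal and $N\ge\sigma$. The flow of $\xi$ preserves $N$ and is transverse to the slices. By hypothesis, the set $\{N=\sigma\}$ is therefore closed and nowhere dense in each slice near $y$.

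In the original chart, the mesh points at time $\dt$ are $j\dx+\bm b\dt$. For fixed $j$, $\dx$ and $\dt$, the vectors $\bm b$ for which this point lies in $\{N=\sigma\}$ form a nowhere dense set. We exclude the countable union of these sets. In the strict case, $\{N=\sigma\}$ is locally the orbit through $y$. At time $\dt$ its position is nonzero and less than $\dx$ in every coordinate, so it is not a mesh point.

In either case, if $r_0$ is small, there is $\delta>0$ such that $N(\dt,x_j)\ge\sigma+\delta$ whenever $|x_j|\le2r$. Take $\Phi=(\sigma+\delta,\xi)$. By \eqref{eq:rcs}, a PCP scheme gives
\begin{equation}\label{eq:pos}
\sum_{|x_j|\le2r}\ip{\Phi_j^1}{\bV_j^1}\ge0 .
\end{equation}

Choose $\bV_0^0\in\cG(y)$ with $D=1$ and $-g(\xi,P)<\sigma+\delta/2$. If $\sigma>0$, take $P=(1+\epsilon)\xi/\sigma$ with $\epsilon$ small. If $\sigma=0$, take $P=L\xi+\epsilon n$, where $n$ is the future unit normal, $\epsilon$ is small, and $L$ is so large that $|P|>1$. Then $\ip{\Phi_0^0}{\bV_0^0}<-\delta/2$.

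Now let the admissible data in all other cells tend to zero, and sum the conservation law over $|x_j|\le2r$. The interior fluxes cancel. Each remaining flux belongs to a cell with $|x_j|>r$, so it tends to zero. The sum in \eqref{eq:pos} thus tends to a number less than $-\delta/2$, which is a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rearr}}

\begin{proof}
By scaling, assume $|\bW|=1$. The last four entries of $\bW$ are the components of $P$ in an orthonormal frame. Proper orthochronous Lorentz transformations act on these entries, fix $D$, and preserve $\cGb_*$. Consider the compact set of triples $(y,\bW,\Phi)$ with $y=(t,x)\in\mathcal K$, $\bW\in\cGb_*$, $|\bW|=1$, $\|\Phi\|=1$ and $\sigma\ge0$.

(1). \emph{A criterion for weak wells.} Suppose that a triple satisfies the following three conditions.
\begin{itemize}
\item[(a)] $\ip{\Phi(y)}{\bW}=0$.
\item[(b)] $\ip{\Phi(y)}{\bY}\ge0$ for all $\bY\in\cGb_*$.
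\item[(c)] For every $\bm n\in\mathbb R^3$ and every smooth curve $L(s)$ of Lorentz transformations with $L(0)=I$, the function $\varphi(s)=\ip{\Phi(t,x+s\bm n)}{L(s)\bW}$ satisfies $\varphi'(0)=0$ and $\varphi''(0)\ge0$.
\end{itemize}
We claim that $y$ is a weak well of $\xi$ and that $N(y)=\sigma$. Condition (b) says that $\xi(y)$ is future causal or zero, with $N(y)\ge\sigma$. In (c), $P(s)=L(s)P$ can be any smooth curve in the orbit of $P$. The tangent space of this orbit at $P$ is $P^\perp$.

Suppose first that $\xi(y)=0$. Then $\sigma=0$. Let $\mathsf A=\nabla\xi(y)$, which is skew with respect to $g$. We have
\[
\varphi'(0)=-g(\mathsf A\bm n,P),\qquad \varphi''(0)=c_1-2g\big(\mathsf A\bm n,P'(0)\big),
\]
where $c_1$ does not depend on the curve $L$. Since $P'(0)$ is arbitrary in $P^\perp$, condition (c) forces $\mathsf A\bm n\in\mathbb RP$ for every spatial $\bm n$. By $\varphi'(0)=0$ and skewness, $\mathsf AP$ is orthogonal to every spatial vector and to $P$. These vectors span the tangent space, so $\mathsf AP=0$.

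Thus $\mathsf A$ has rank at most one. A skew map has even rank, so $\mathsf A=0$. A Killing field is determined by its value and first derivative at a point, so $\xi\equiv0$. This contradicts $\|\Phi\|=1$.

Hence $\xi(y)\ne0$. By (a), equality holds throughout \eqref{eq:rcs}, so $P$ is a positive multiple of $\xi(y)$. We distinguish two cases.

If $N(y)>0$, then $|P|>0$ and $N(y)|P|=\sigma D\le\sigma|P|$, so $N(y)=\sigma$. Choose $P(s)=|P|\,\xi/N$ along the line. Then $\varphi(s)=|P|\,N(t,x+s\bm n)-\sigma D$.

If $N(y)=0$, then $\sigma=0$. Let $\hat\xi^0$ and $\vec\xi$ be the time and space components of $\xi$ in the frame. Let $P(s)$ be a fixed positive multiple of the null vector with time component $|\vec\xi|$ and space component $\vec\xi$. Then $\varphi$ is a positive multiple of $|\vec\xi|\,N^2/(\hat\xi^0+|\vec\xi|)$.

In both cases, (c) shows that $N^2$ has zero gradient and a positive semidefinite Hessian along the slice. Since $N^2$ is constant along the transverse field $\xi$, the claim follows.

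(2). \emph{Lowering one charge.} We show that for each triple with $y$ a mesh point there is a rearrangement, with the stated range and cost, whose charge change at $\Phi$ is at most $-A\dx^2$.

Assume first that there are no weak wells. Then each triple violates (a), (b) or (c). Accordingly, for small $s>0$, we make one of the following moves.
\begin{itemize}
\item If (a) fails, replace $\bW$ by $(1\pm s^2)\bW$.
\item If (b) fails, replace $\bW$ by $\bW+s^2\bY$.
\item If $\varphi'(0)\ne0$, place $L(\pm s^2)\bW$ at $x\pm s^2\bm n$, with one choice of sign.
\item If $\varphi''(0)<0$, place $\frac12L(s)\bW$ at $x+s\bm n$ and $\frac12L(-s)\bW$ at $x-s\bm n$.
\end{itemize}
Each move has range $O(s)$ and cost $O(s^2)$. With the right sign, it changes the charge by $-c's^2+O(s^3)$ for some $c'>0$. For a fixed move, $c'$ depends continuously on the triple. By compactness, finitely many moves suffice, and the change is at most $-cs^2$ uniformly for small $s$.

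Distribute any state placed off the mesh among the nearest mesh points with trilinear weights. This changes the charge and the cost by $O(\dx^2)$. Taking $s=R\dx$ with a large fixed $R$ gives the required rearrangement, with range $O(\dx)$.

Now assume only that there are no wells. We claim that for each triple either (a) fails, or (b) fails at some point $(t,x')$ with $|x'-x|<r/2$. Otherwise $\varphi(s)\ge0=\varphi(0)$ near $s=0$, so (c) holds. Part (1) then gives $\xi(y)\ne0$ and $N(y)=\sigma$, while $N\ge\sigma$ near $x$ in the slice. Since $N$ is constant along $\xi$, the point $y$ would be a well.

We may therefore replace $\bW$ by $(1\pm s)\bW$, or add $s\bY$ at $x'$ and distribute it trilinearly. By compactness, for small $\dx$ this changes the charge by at most $-cs$, at cost $O(s)$. Take $s=A\dx^2/c$.

(3). \emph{Separation.} Let $\mathcal A$ be the set of charge changes of all rearrangements with the stated range and cost. The cost is convex, and $\sum|\bX_k|\le C|\sum\bX_k|$ in the cone $\cGb_*$. Hence $\mathcal A$ is convex and compact. Let $\varsigma$ be the functional $\Phi\mapsto\sigma$. We claim that $\kappa$ belongs to the closed convex set $\mathcal A+\{\theta\varsigma:\theta\ge0\}$.

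If not, there is a unit $\Phi$ with
\[
\kappa(\Phi)<\kappa'(\Phi)+\theta\sigma\qquad\text{for all }\kappa'\in\mathcal A\text{ and }\theta\ge0 .
\]
This forces $\sigma\ge0$. Part (2) then gives $\kappa(\Phi)<-A\dx^2$, contrary to the bound on $\|\kappa\|$.

So some rearrangement has charge change $\kappa-\theta\varsigma$ with $\theta\ge0$. Since $\kappa(1,0)=0$, its total mass is $D+\theta$. If $\theta>0$, multiply the first component of every $\bX_k$ by $D/(D+\theta)$. The states remain in $\cGb_*$, the Killing charges are unchanged, and the cost does not increase. The charge change is now $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general} and Corollary \ref{cor:iff}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1). \emph{The heating is small.} We show that
\begin{equation}\label{eq:heat}
q_*\big(\tfrac18\bW+\dt\,\bS(\bW)\big)\ge-C\dt^2|\bW|\qquad\text{for }\bW\in\cG_* .
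\end{equation}
This gives $\eta_j\le C\dt|\bW_j|$. We write the estimates as if $|\bW|=1$. If $q_*(\bW)$ is bounded below by a small constant, \eqref{eq:heat} holds for small $\dt$. Otherwise $|\bz|\ge c$, and $q_*$ is smooth near $\bW$ and near $\frac18\bW$.

Let $\bW^{\rm c}$ be the state with the same $\bz$ and with $q_*=0$. The equations $\dot x^\ell=w^\ell$ and $\dot\bV=\bQ^0$ are Hamilton's equations, so they preserve $q=0$. Along them $\dot\bW=\bS$, by \eqref{eq:W}. Hence $\nabla q_*\cdot\bS(\bW^{\rm c})=0$.

The gradient $\nabla q_*$ is the same at $\bW$, $\frac18\bW$ and $\bW^{\rm c}$. Lemma~\ref{lem:cold} gives $|\bS(\bW)-\bS(\bW^{\rm c})|\le C\sqrt{q_*}$. By Taylor's theorem, the left side of \eqref{eq:heat} is at least
\[
\tfrac18q_*-C\dt\sqrt{q_*}-C\dt^2\ge-C'\dt^2 .
\]

(2). \emph{The defects.} The mass component of each source vanishes, and $\widehat J(1,0)$ is the pairing of $(1,0)$ with $\widehat\bH$. Hence $\kappa_j(1,0)=0$. Let $\|\Phi\|\le1$. For the upper and lower faces of $j$ in direction $\ell$, put $T_{\ell,\pm}=\pm\big(\widehat J-\ip{\Phi_j^{n+1}}{\widehat\bH}\big)$. Then
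\begin{equation}\label{eq:defect}
\kappa_j(\Phi)=-\ip{\Phi_j^{n+1}-\Phi_j^n}{\bW_j}-\dt\,\ip{\Phi_j^{n+1}}{\widehat\bS_j}-\lambda\sum_{\ell,\pm}T_{\ell,\pm}.
\end{equation}
On an LxF face,
\[
T_{\ell,\pm}=\ip{\Phi_{j\pm\be_\ell}^{n+1}-\Phi_j^{n+1}}{\bY_j^{\ell,\pm}}
=\tfrac12\dx\,\ip{\partial_\ell\Phi}{\bH^\ell(\bW_j)\pm a_\ell\bW_j}+O(\dx^2|\bW_j|),
\]
with no sum over $\ell$.

If $j$ is not quiet, all its faces are of this kind. By \eqref{eq:killing} and part (1), the first-order terms in \eqref{eq:defect} cancel, so $\|\kappa_j\|\le C\dx^2|\bW_j|$. Lemma~\ref{lem:rearr} shows that Step 4 is well defined and has cost $O(\dx^2|\bW_j|)$.

Now let $j$ be quiet. On a high-order face, replace each stage value and stage flux by its value at $\bW_j$, and expand $\Phi$ using \eqref{eq:order2}. This gives
\[
T_{\ell,\pm}=\tfrac12\dx\,\ip{\partial_\ell\Phi}{\bH^\ell(\bW_j)}\mp\tfrac12\dt\,\ip{\partial_t\Phi}{\bH^\ell(\bW_j)}+O(\dx\,\epsilon_j).
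\]
Up to $O(\dx\,\epsilon_j)$, this is the LxF value plus $\mp\dx\,\zeta_\ell$, where
\[
\zeta_\ell=\tfrac12a_\ell\ip{\partial_\ell\Phi}{\bW_j}+\tfrac\lambda2\ip{\partial_t\Phi}{\bH^\ell(\bW_j)}
=\ip{\Phi}{\bZ_j^{\ell0}}+\sum_i\ip{\partial_i\Phi}{\bZ_j^{\ell i}} .
\]
The second equality uses $\bH^\ell(\bW_j)=\bY_j^{\ell,+}-\bY_j^{\ell,-}$, and \eqref{eq:killing} for each of the admissible states $\bY_j^{\ell,\pm}$. Hence
\[
\kappa_j(\Phi)=\dt\sum_\ell(\delta_\ell\chi)\,\zeta_\ell+O(\dx\,\epsilon_j).
\]
The $\bZ$ terms in \eqref{eq:lin} reproduce this sum up to $O(\dx^2|\bW_j|)$. The right side left for ${\bf B}_j$ is thus $O(\dx\,\epsilon_j)$.

The map $\Phi\mapsto(\Phi,\partial_1\Phi,\partial_2\Phi,\partial_3\Phi)(y)$ is injective on $\mathcal T$. Indeed, on its kernel $\sigma=0$ and $\xi(y)=0$, and the skew map $\nabla\xi(y)$ has rank at most one, so it vanishes. By compactness, the map remains uniformly injective for small $\dx$ when the derivatives are replaced by difference quotients. Hence \eqref{eq:lin} is solvable, and
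\begin{equation}\label{eq:B}
|{\bf B}_j|\le C\epsilon_j ,
\end{equation}
with $C$ independent of $c_0$.

(3). \emph{Conservation.} The correction made by cell $j$ in Step 4 or Step 5 has total charge $\kappa_j$. Let $\pi_{jk}$ be the charge that it places in a cell $k\ne j$. By the definition of $\kappa_j$,
\[
\ip{\Phi_j^{n+1}}{\bW_j^{n+1}}=\ip{\Phi_j^n}{\bW_j}-\lambda\sum_\ell\delta_\ell\widehat J-\sum_k(\pi_{jk}-\pi_{kj}).
\]
All these fluxes are antisymmetric and bounded by a constant times the nearby data. Using Lemma~\ref{lem:rearr} with range $r/2$, or $C\dx$ if there are no weak wells, gives the stated range.

(4). \emph{Admissibility.} Write $\bX\preceq\bX'$ if $\bX'-\bX\in\cGb_*$. In a quiet cell, $\bW_j^*=\bW_j+O(\epsilon_j)$. In any other cell,
\[
\bW_j^*=\big(\tfrac78-\lambda a\big)\bW_j+\big(\tfrac18\bW_j+\dt\,\widehat\bS_j\big)+\lambda\sum_\ell\big(\bY_{j-\be_\ell}^{\ell,+}+\bY_{j+\be_\ell}^{\ell,-}\big)\succeq\tfrac58\bW_j .
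\]
Since $\bY_j^{\ell,+}+\bY_j^{\ell,-}=a_\ell\bW_j$, relation \eqref{eq:split} gives
\[
\pm\bZ_j^{\ell i}\preceq\tfrac12a_\ell(\delta^{\ell i}+\lambda a_i)\bW_j,\qquad
\lambda\sum_{\ell,i}\tfrac12a_\ell(\delta^{\ell i}+\lambda a_i)=\tfrac12(\lambda a+\lambda^2a^2)\le\tfrac5{32}.
\]

The correction made by cell $j$ itself therefore removes at most $\frac5{32}\bW_j$, up to $O(\epsilon_j)$ if $j$ is quiet. Here we used \eqref{eq:B} and $\dt\,\bZ_j^{\ell0}=O(\epsilon_j)$. The corrections from quiet neighbors $k=j-\be_i$ together remove at most another $\frac5{32}\bW_j$, up to $O(\epsilon_k)$, because $|\bW_k-\bW_j|\le\epsilon_k$. Rearrangements from other cells add only elements of $\cGb_*$.

The function $\mu=\min(D,q_*)$ is Lipschitz. For a quiet neighbor $k$ and small $c_0$, this gives $\epsilon_k\le c_0\mu_k\le2c_0\mu_j$. Altogether,
\[
\bW_j^{n+1}\succeq\tfrac5{16}\bW_j+O(c_0\mu_j).
\]
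Since $\mu$ is also superadditive, $\mu(\bW_j^{n+1})\ge(\frac5{16}-Cc_0)\mu_j$. This is positive once $c_0$ is fixed small enough, which completes (i).

(5). \emph{The Lax--Wendroff property.} Pass to a subsequence as in the proof of Corollary~\ref{cor:high}. By Lemma~\ref{lem:cold} and part (1), $\widehat\bH$ and $\widehat\bS$ converge boundedly almost everywhere to the exact flux and source, and $\epsilon_j\to0$ in the same sense. It remains to show that the corrections vanish in the weak formulation.

Step 4 contributes $O(\dx^2)$ per cell and time step. After multiplication by the cell volume and summation, its total is $O(\dx)$. The terms ${\bf B}_j$ tend to zero by \eqref{eq:B}.

The $\bZ$ terms give sums of the form $\dt\,\dx^3\sum_{n,j}(\delta_\ell\chi)\,U_j^n$. Here $U_j^n$ is the pairing of $\bZ_j^{\ell\nu}$ with the test function or with one of its difference quotients. The sum may be taken over all cells, since $\delta_\ell\chi=0$ in a cell that is not quiet. The states $\bY^{\ell,\pm}$ of the limit lie in $\cG^\sharp$, so $U$ converges in $L^1$ by Lemma~\ref{lem:cold}. Summation by parts bounds the sum by
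\[
\dt\,\dx^3\sum_{n,j}\big|U_{j+\be_\ell}^n-U_j^n\big|\to0 .
\]
This proves (ii).

(6). \emph{Order.} For exact smooth admissible data, $\epsilon_j=O(\dx)$ and $\mu_j\ge c$, with constants depending on the solution. For small $\dx$ every cell is quiet, and $\bW_j^*$ has one-step error $O(\dx^{{\tt K}+1})$.

The quantity $\ip{\Phi_j^n}{\bW_j}-\lambda\sum_\ell\delta_\ell J^{\tt hi}$ is the result of the same method applied to the conservation law for $\ip{\Phi}{\bW}$, appended to the system. Its error is also $O(\dx^{{\tt K}+1})$. Hence $\kappa_j=O(\dx^{{\tt K}+1})$. Since $\delta_\ell\chi=0$, the system \eqref{eq:lin} gives ${\bf G}_j={\bf B}_j=O(\dx^{\tt K})$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Theorem~\ref{thm:general} shows that (a) implies (c), and (c) clearly implies (b). If there is a well, the hypothesis of Theorem~\ref{thm:nogo} holds at it. That theorem, with rational $\dx$ and a rational ratio $\dt/\dx$, contradicts (b).
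\end{proof}

\subsection{Proof of Corollary \ref{cor:kerr}}

\begin{proof}
Suppose that $y$ is a weak well of $\xi$. Since $dN^2=0$ at $y$, we have $\nabla_\xi\xi=0$ there, and $\nabla_X\xi\perp\xi$ for every $X$. In particular $g(\nabla_X\xi,\nabla_X\xi)\ge0$. The Bochner identity for Killing fields reads
\[
\tfrac12\operatorname{Hess}N^2(X,X)=g\big(R(X,\xi)\xi,X\big)-g(\nabla_X\xi,\nabla_X\xi).
\]
Hence
\begin{equation}\label{eq:tidal}
g\big(R(X,\xi)\xi,X\big)\ge g(\nabla_X\xi,\nabla_X\xi)\ge0\qquad\text{at }y .
\end{equation}
The trace of the left side is $\operatorname{Ric}(\xi,\xi)=0$. It may be computed on $\xi^\perp$ if $\xi(y)$ is timelike, and on $\xi^\perp/\mathbb R\xi$ if $\xi(y)$ is null. The metric is positive definite on both spaces, so both sides of \eqref{eq:tidal} vanish on $\xi^\perp$.

We use ingoing Kerr coordinates $(\mathsf v,\mathsf r,\theta,\psi)$; see Ref.~\cite{ONeill} for the standard facts below. Every Killing field has the form $\xi=c\,\partial_{\mathsf v}+\Omega\,\partial_\psi$, after a choice of axis if $\mathsf a=0$.

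\emph{Timelike case.} Here $\nabla\xi(y)=0$. If $\eta$ is a Killing field that commutes with $\xi$, then $X\big(g(\xi,\eta)\big)=2g(\nabla_X\xi,\eta)$, which vanishes at $y$. With $s=\sin^2\theta$, the Kerr metric gives
\begin{gather*}
g(\xi,\partial_{\mathsf v})=-c+\frac{2\mathsf M\mathsf r\,(c-\mathsf a\Omega s)}{\mathsf r^2+\mathsf a^2\cos^2\theta},\\
g(\xi,\partial_\psi)+\mathsf as\,g(\xi,\partial_{\mathsf v})=s\big[\Omega(\mathsf r^2+\mathsf a^2)-\mathsf ac\big].
\end{gather*}
The $\mathsf r$-derivative of the second line vanishes at $y$, so $\Omega s=0$. Then $\xi(y)=c\,\partial_{\mathsf v}$ with $c\ne0$. The $\mathsf r$-derivative of the first line now gives $\mathsf r^2=\mathsf a^2\cos^2\theta$, which is impossible for $\mathsf r>|\mathsf a|$.

\emph{Null case.} The vanishing of the left side of \eqref{eq:tidal} on $\xi^\perp$ means that $\xi(y)$ is a principal null direction. The two such directions in Kerr are those of $\partial_{\mathsf r}$ and
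\[
(\mathsf r^2+\mathsf a^2)\,\partial_{\mathsf v}+\mathsf a\,\partial_\psi+\tfrac12(\mathsf r^2-2\mathsf M\mathsf r+\mathsf a^2)\,\partial_{\mathsf r}.
\]
Since $\xi$ has no $\mathsf r$ component, $y$ lies on a horizon. The inner horizon has $\mathsf r\le|\mathsf a|$, so this is the event horizon.

Thus $\xi=c\,\xi_H+\eta$, where $\xi_H$ is the horizon generator, $c\ne0$, and $\eta$ is a Killing field with $\eta(y)=0$. The field $\xi_H$ commutes with $\eta$, so $\nabla_{\xi_H}\eta=\nabla_\eta\xi_H=0$ at $y$. Therefore $\nabla_\xi\xi=c^2\kappa_H\,\xi_H$ at $y$, where $\kappa_H$ is the surface gravity. It is positive because $|\mathsf a|<\mathsf M$. This contradicts $\nabla_\xi\xi(y)=0$.
\end{proof}

\end{document}
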